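\documentclass[envcountsame,envcountsect]{llncs}

\usepackage{amssymb,amsmath,stmaryrd}

\newcommand{\syn}[1]{\textnormal{\texttt{#1}}}
\newcommand{\lang}{\ensuremath{\mathbf{PCF}^{\mathrm{amb}}}}
\newcommand{\NAT}{\syn{nat}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\amb}{\mathbin{\syn{amb}}}
\newcommand{\RET}{\syn{ret}\,}
\newcommand{\LET}[3]{\syn{let}~#1=#2~\syn{in}~#3}
\newcommand{\REC}[1]{\syn{rec}\,#1.}
\newcommand{\IFZ}[3]{\syn{ifz}~#1~#2~#3}
\newcommand{\must}{\mathsf{must}}
\newcommand{\dive}{\mathord{\Uparrow}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\low}{\mathord{\downarrow}}
\newcommand{\bind}{\mathbin{\gg\!=}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title{A Denotational Model for McCarthy's Amb}
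\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  Higher-order languages with McCarthy's fair choice operator amb have long
  resisted denotational semantics, and Levy proved that they have no
  well-pointed model. We construct a model of call-by-value PCF with amb at all
  types. It consists of a Cartesian closed category of posets with a closure
  operator, a strong monad and a fixed point operator. It validates the
  computational $\lambda$-calculus, the semilattice laws of amb and the Conway
  identities for recursion. Two step-indexed logical relations show that it is
  adequate for both convergence and divergence. We use the model to explain the
  failure of the context lemma, and we extend it to products and sums.
\end{abstract}

\section{Introduction}

McCarthy's operator amb~\cite{McCarthy} evaluates two expressions side by side
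and returns a result of either. The evaluation is fair, so $M \amb N$ can
diverge only if both $M$ and $N$ can. This is one of the oldest and simplest
forms of fairness, and giving it a denotational semantics has proved difficult.
Powerdomains account for countable choice~\cite{AptPlotkin} and for demonic
choice at higher types~\cite{GoubaultLarrecq}, but amb is not monotone for the
Egli--Milner order. It is monotone for inclusion between sets of behaviours.
For that order, however, recursion is neither a least nor a greatest fixed
point, because results are generated inductively and divergence coinductively.

For first-order programs the two can be computed one after the other, and
Broy~\cite{Broy} used successive fixed points to interpret a stream language
with amb. At higher types this separation breaks down, since a result is a
function that may itself diverge. Work on higher-order languages has therefore
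been mainly operational~\cite{LassenThesis,Moran,LassenMoran,LassenNF,CHS}.
Berger and Tsuiki~\cite{BergerTsuiki} give a domain-theoretic semantics to a
different, globally angelic operator, which is a data constructor resolved when
a result is read out. The work closest to ours is that of Levy~\cite{Levy}. He
records that amb has no known denotational semantics. He also refutes the
context lemma for amb, and concludes that a model cannot be well-pointed: the
meaning of a function cannot be determined by its values at global elements. To
our knowledge the existence of a model has remained open since, even for simple
types.

Step-indexed logical relations~\cite{AppelMcAllester,Ahmed} handle recursion by
counting computation steps. In their treatment of probabilistic choice, Bizjak
and Birkedal~\cite{BizjakBirkedal} confine everything specific to the effect to
a pair of observations: an exact one, and a stratified one that approximates it.
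Their relation compares the stratified observation of one program with the exact
observation of the other, and it is adequate because the strata exhaust the
exact observation.

In this paper we construct a model of amb at all simple types. A computation denotes
\emph{two} sets of results: those produced so far, and those available in the
limit. Divergence is computed from the second set only. For a closed program the
two sets agree. They come apart while a fixed point is being computed, and these
intermediate elements supply the information that a well-pointed model lacks.
The model, defined in Section~\ref{sec:model}, refers neither to syntax nor to
numbers of steps. In Section~\ref{sec:adequacy} we prove that it predicts exactly
the results and the divergence of programs (Theorem~\ref{thm:adequacy}). The
proof uses the asymmetric comparison of~\cite{BizjakBirkedal} twice, stratifying
convergence in one relation and must-convergence in the other. Their biorthogonal
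closure is not needed here.

Several other ideas are borrowed. Ordinal step indices for must-convergence are
due to Birkedal, Bizjak and Schwinghammer~\cite{BBS}. The use of large indices to
absorb finitely many steps and to extract witnesses comes
from~\cite{SSB,TransfiniteIris}. Doubling the arguments of a function in order to
alternate least and greatest fixed points was suggested by type systems and
models for higher-order model
checking~\cite{KobayashiOng,SalvatiWalukiewicz,GrelloisMellies}. Our choice of
fixed point resembles the stable models of logic
programming~\cite{GelfondLifschitz}.

Section~\ref{sec:examples} puts the model to work. We exhibit the element that
accounts for the failure of the context lemma, and we prove several laws of
recursion. Section~\ref{sec:extension} adds products and sums. We do not treat
recursive types, and we make no claim of full abstraction.

\section{The language $\lang$}
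\label{sec:language}

The language is call-by-value PCF with amb. Its types, values and terms are
\begin{align*}
  \sigma,\tau &::= \NAT \mid \sigma\to\tau\\
  V,W &::= x \mid \num n \mid \lambda x.M \mid \REC f\lambda x.M\\
  M,N &::= \RET V \mid V\,W \mid \LET xMN \mid \syn S\,V \mid \syn P\,V
          \mid \IFZ VMN \mid M\amb N.
\end{align*}
The typing rules are the usual ones. If $M$ and $N$ have type $\tau$ then so does
$M\amb N$, for every $\tau$. We only consider well-typed terms. For
$R=\REC f\lambda x.M$ we write $R^\circ$ for $(\lambda x.M)[R/f]$.

The \emph{head reductions} of closed terms are
\begin{align*}
  (\lambda x.M)\,V &\mapsto M[V/x] & R\,V&\mapsto R^\circ\,V\\
  \syn S\,\num n&\mapsto \RET\num{n+1} &
  \syn P\,\num n&\mapsto \RET\num{\max\{n-1,0\}}\\
  \IFZ{\num 0}MN&\mapsto M & \IFZ{\num{n+1}}MN&\mapsto N.
\end{align*}
We call $R\,V\mapsto R^\circ\,V$ an \emph{unfolding}. We use the standard
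big-step semantics of amb (cf.~\cite{LassenThesis,Levy}). The relation
$M\Downarrow V$, read ``$M$ may converge to $V$'', is defined inductively by
\[
  \frac{}{\RET V\Downarrow V}\quad\
  \frac{M\mapsto M'\quad M'\Downarrow V}{M\Downarrow V}\quad\
  \frac{M\Downarrow V\quad N[V/x]\Downarrow W}{\LET xMN\Downarrow W}\quad\
  \frac{M_i\Downarrow V}{M_1\amb M_2\Downarrow V}
\]
where $i\in\{1,2\}$. Must-convergence is then defined inductively by
\begin{gather*}
  \frac{}{\must(\RET V)}\qquad
  \frac{M\mapsto M'\quad \must(M')}{\must(M)}\qquad
  \frac{\must(M_i)}{\must(M_1\amb M_2)}\\[1ex]
  \frac{\must(M)\qquad \must(N[V/x])\text{ for all $V$ with }M\Downarrow V}
       {\must(\LET xMN)}.
\end{gather*}
We write $M\dive$, read ``$M$ may diverge'', if $\must(M)$ fails. Fairness is
expressed by the rule for amb: one must-convergent branch is enough.

We write $\Omega$ for $(\REC f\lambda x.f\,x)\,\num 0$, and $M;N$ for
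$\LET{\_}MN$. Erratic choice $M\sqcup N$ abbreviates
$\LET z{(\RET\num0\amb\RET\num1)}{\IFZ zMN}$. It may diverge as soon as one of
$M$ and $N$ may.

A term $M$ \emph{contextually refines} $N$ if, for every context $C$ that makes
both into closed terms of type $\NAT$, $C[M]\Downarrow\num n$ implies
$C[N]\Downarrow\num n$ and $C[M]\dive$ implies $C[N]\dive$. Contextual
equivalence is refinement in both directions.

\section{Observations and the model}
\label{sec:model}

Each of our two observations has a stratified version. We write
$M\Downarrow_k V$ if $M\Downarrow V$ has a derivation with exactly $k$
unfoldings. For an ordinal $\alpha$, we write $\must_\alpha(M)$ if $\must(M)$
follows by a rule each of whose $\must$-premises holds at some ordinal below
$\alpha$. The side condition $M\Downarrow V$ in the rule for \syn{let} stays
exact. It occurs negatively there, so it cannot be approximated from below along
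with the rest.

\begin{lemma}\label{lem:strata}
  $M\Downarrow V$ iff $M\Downarrow_kV$ for some $k\in\NN$, and $\must(M)$ iff
  $\must_\alpha(M)$ for some $\alpha<\omega_1$.
\end{lemma}
\begin{proof}
  Derivations of $\Downarrow$ are finite, and every rule for $\must$ has countably
  many premises. \qed
\end{proof}

In the model, the passage from a stratified observation to the exact one becomes
a closure operator. The order is inclusion of behaviours.

\begin{definition}
  An object of the category $\Cc$ is a poset $X$ with a monotone map
  $x\mapsto\cl x$ such that $x\le\cl x=\cl{\cl x}$. A morphism is a monotone map
  $g$ with $g(\cl x)=\cl{g(x)}$. An element $x$ is \emph{settled} if $x=\cl x$.
\end{definition}

Products are formed componentwise, and the global elements of $X$ are its settled
elements. We regard $\NN$ as a discrete object, in which every element is settled.

The object $X\Rightarrow Y$ consists of the pairs $h=(h_0,h_1)$ of monotone maps
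$X\to Y$ such that $h_0\le h_1$ and
$\cl{h_0(x)}=\cl{h_1(x)}=h_1(\cl x)$ for all $x$. It is ordered pointwise in both
components, and $\cl h=(h_1,h_1)$. We write $h\,x$ for $h_0(x)$. Then $\cl h\,x$
is $h_1(x)$, and
\begin{equation}\label{eq:app}
  \cl{h\,x}\;=\;\cl{\cl h\,x}\;=\;\cl h\,\cl x .
\end{equation}

\begin{lemma}
  $\Cc$ is Cartesian closed, with exponentials $X\Rightarrow Y$.
\end{lemma}
\begin{proof}
  Evaluation $(h,x)\mapsto h\,x$ is a morphism by~\eqref{eq:app}. The transpose of
  $g:Z\times X\to Y$ sends $z$ to $(g(z,-),g(\cl z,-))$, and is a morphism. It is
  unique, because a morphism $k:Z\to(X\Rightarrow Y)$ satisfies
  $k(z)_1=k(\cl z)_0$. \qed
\end{proof}

\subsubsection{Computations}
The object $TX$ consists of the triples $t=(S,S',\delta)$ in which
$S\subseteq S'$ are lower subsets of $X$, the set $S'$ is closed under
$x\mapsto\cl x$, and $\delta\in\{0,1\}$. It is ordered componentwise, and
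$\cl t=(S',S',\delta)$. We write $\res t=S$ and $\dv t=\delta$, so that
$S'=\res\cl t$. Think of $S$ as the results found so far, $S'$ as the results
available in the limit, and $\delta$ as the possibility of divergence. For
$h\in X\Rightarrow TY$, equation~\eqref{eq:app} shows that $\dv(h\,x)$ depends
only on $\cl h$ and $\cl x$. We use this without further comment.

Writing $\low x$ for $\{y\mid y\le x\}$, we define
\begin{align*}
  \eta(x)&=(\low x,\ \low\cl x,\ 0)\\
  t\bind h&=\Bigl(\,\bigcup_{x\in\res t}\res(h\,x),\
     \bigcup_{x\in\res\cl t}\res(\cl h\,x),\
     \dv t\vee\bigvee_{x\in\res\cl t}\dv(h\,x)\Bigr)\\
  t\amb s&=(\res t\cup\res s,\ \res\cl t\cup\res\cl s,\ \dv t\wedge\dv s).
\end{align*}
The proof of the following lemma is a calculation, given in the Appendix.

\begin{lemma}\label{lem:monad}
  The operations $\eta$, $\bind$ and $\amb$ are morphisms, and $(T,\eta,\bind)$ is
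  a strong monad on $\Cc$.
\end{lemma}

\subsubsection{Recursion}
Call an object a \emph{lattice object} if it is a complete lattice and its closure
operator preserves all joins and meets. Every $TY$ is one, with joins and meets
taken componentwise. Hence so is every $X\Rightarrow TY$, with joins and meets
taken pointwise.

Let $L$ be a lattice object and $w\in L$ settled. The \emph{fibre}
$L_w=\{u\mid\cl u=w\}$ is closed under non-empty joins and meets. So it is a
complete lattice, with greatest element $w$ and a least element $w_\bot$. When
$L=X\Rightarrow TY$, an element $u\in L_w$ amounts to a monotone choice of lower
sets $\res(u\,p)\subseteq\res(w\,p)$, the other components of $u\,p$ being those
of $w\,p$. In particular $\res(w_\bot\,p)=\emptyset$, and
\begin{equation}\label{eq:order}
  u\le u'\quad\text{iff}\quad \cl u\le\cl{u'}\ \text{ and }\
  \res(u\,p)\subseteq\res(u'\,p)\text{ for all }p.
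\end{equation}

The next definition is the heart of the construction. We guess the limit $w$ of a
recursion, and accept the guess only if all of $w$ can be regenerated inductively
once its limit behaviour is granted.

\begin{definition}\label{def:supported}
  Let $L$ be a lattice object and $F\in L\Rightarrow L$. An element $w$ is
  \emph{$F$-supported} if it is settled, $w\le\cl F\,w$, and for all $u\in L$
  \[
    \cl F\,u\le u\ \text{ and }\ w\le\cl u\quad\text{imply}\quad w\le u .
  \]
  We write $w_F$ for the join of all $F$-supported elements.
\end{definition}

\begin{lemma}
  The element $w_F$ is $F$-supported, and $\cl F\,w_F=w_F$.
\end{lemma}
\begin{proof}
  Each of the three conditions passes to joins, so $w=w_F$ is supported. It
  remains to show that $\cl F\,w$ is supported, for then $\cl F\,w\le w$. It is
  settled by~\eqref{eq:app}, and below $\cl F(\cl F\,w)$ by monotonicity. If
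  $\cl F\,u\le u$ and $\cl F\,w\le\cl u$, then $w\le\cl u$. Hence $w\le u$, and
  $\cl F\,w\le\cl F\,u\le u$. \qed
\end{proof}

By~\eqref{eq:app}, $F$ maps the fibre $L_{w_F}$ into itself. We define $\fix F$ to
be the least fixed point of $F$ \emph{on this fibre}.

\begin{proposition}\label{prop:fix}
  The map $\fix:(L\Rightarrow L)\to L$ is a morphism and $F(\fix F)=\fix F$.
  Moreover $\fix\cl F=w_F$.
\end{proposition}
\begin{proof}
  The fixed point equation holds by definition. The elements $w_F$ and
  $w_{\cl F}$ are equal, and $u=\fix\cl F$ satisfies $\cl F\,u\le u$ and
  $\cl u=w_F$. So $w_F\le u\le\cl u=w_F$, which gives
  $\fix\cl F=w_F=\cl{\fix F}$.

  For monotonicity let $F\le G$. Every $F$-supported element is $G$-supported, so
  $w_F\le w_G$. Then $u=\fix G\wedge w_F$ lies in $L_{w_F}$, and
  $F\,u\le G(\fix G)\wedge\cl F\,w_F=u$. Hence $\fix F\le u\le\fix G$. \qed
\end{proof}

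\subsubsection{Interpretation}
We put $\den\NAT=\NN$ and $\den{\sigma\to\tau}=\den\sigma\Rightarrow T\den\tau$.
Typing contexts denote products. A value of type $\tau$ in context $\Gamma$ denotes
a morphism $\den\Gamma\to\den\tau$, and a term denotes a morphism
$\den\Gamma\to T\den\tau$. The clauses, in Fig.~\ref{fig:interpretation}, are the
usual ones for a strong monad~\cite{Moggi}. Closed values and terms denote settled
elements.

\begin{figure}[tb]
\begin{align*}
  \den x\rho&=\rho(x) \qquad\qquad \den{\num n}\rho=n\\
  \den{\lambda x.M}\rho&=\bigl(p\mapsto\den M(\rho,p),\ \
      p\mapsto\den M(\cl\rho,p)\bigr)\\
  \den{\REC f\lambda x.M}\rho&=\fix\bigl(u\mapsto\den{\lambda x.M}(\rho,u),\ \
      u\mapsto\den{\lambda x.M}(\cl\rho,u)\bigr)\\
  \den{\RET V}\rho&=\eta(\den V\rho)\qquad\qquad
  \den{V\,W}\rho=(\den V\rho)\,(\den W\rho)\\
  \den{\LET xMN}\rho&=\den M\rho\bind\den{\lambda x.N}\rho\\
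  \den{M\amb N}\rho&=\den M\rho\amb\den N\rho
\end{align*}
\caption{Interpretation of values and terms. Successor, predecessor and the
  conditional have their evident meanings.}
\label{fig:interpretation}
\end{figure}

\begin{proposition}
  The model validates the $\beta$ and $\eta$ laws for values, the unit and
  associativity laws of \syn{let}, and $R=R^\circ$. The operator $\amb$ is
  associative, commutative and idempotent, with unit $\Omega$.
\end{proposition}
\begin{proof}
  The first group of laws holds for any strong monad on a Cartesian closed
  category, and $R=R^\circ$ follows from Proposition~\ref{prop:fix}. For the laws
  of amb it suffices to show $\den\Omega=(\emptyset,\emptyset,1)$. Let $F$ be the
  identity. Taking $u=w_\bot$ in Definition~\ref{def:supported} shows that a
  supported $w$ has no results. By~\eqref{eq:order}, every settled element without
  results is supported. So $w_F$ is constantly $(\emptyset,\emptyset,1)$. \qed
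\end{proof}

\section{Logical relations and adequacy}
\label{sec:adequacy}

We relate closed values and terms to elements of the model in two ways. In both,
the operational side is observed through a stratified observation and the
denotational side exactly. Both relations are defined by induction on types, and
extend pointwise to closing substitutions $\theta$ and environments $\rho$.

\subsubsection{From programs to denotations}
The first relation says that every behaviour of a program is recorded in a
denotation. Fix a regular cardinal $\kappa$ larger than the cardinality of every
$\den\tau$. Indices range over the ordinals below $\kappa$, and $\lhd$ without an
index means ``$\lhd_\beta$ for all $\beta$''. For values we define
\begin{itemize}
\item $\num n\lhd_\beta m$ iff $n=m$;
\item $V\lhd_\beta h$ iff, for all $\gamma$ and all $W\lhd_\gamma p$, we have
  $V\,W\lhd_\gamma\cl h\,p$ and, if $\gamma\le\beta$, also
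  $V\,W\lhd_\gamma h\,p$.
\end{itemize}
For terms, $M\lhd_\beta t$ means that
\begin{description}
\item[(A1)] if $M\Downarrow_kV$ and $\gamma+k\le\beta$, then $V\lhd_\gamma d$ for
  some $d\in\res t$;
\item[(A2)] if $M\Downarrow V$, then $V\lhd d$ for some $d\in\res\cl t$;
\item[(A3)] if $M\dive$, then $\dv t=1$.
\end{description}
The index restricts only the results found so far. Conditions (A2) and (A3) depend
on $\cl t$ alone.

\begin{lemma}\label{lem:A}
  Let $V$ be a closed value.
  \begin{enumerate}
  \item If $V\lhd_\beta d$, $\gamma\le\beta$ and $d\le d'$, then $V\lhd_\gamma d'$.
  \item If $V\lhd_\beta d$, then $V\lhd\cl d$.
  \item There is a $d$ with $V\lhd d$. Every non-empty family of elements related
    to $V$ at $\beta$ has a meet, which is related to $V$ at $\beta$.
  \item If $V\lhd d$, then $V\lhd d'$ for some settled $d'\le d$.
  \end{enumerate}
  Consequently there is a least $d$ with $V\lhd d$, and it is settled.
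\end{lemma}
\begin{proof}
  We use induction on the type of $V$. The case $\NAT$ is trivial, so let the type
  be $\sigma\to\tau$. Items 1 and 2 are read off from the definition.

  For item 3, the induction hypothesis shows that every term of type $\tau$ is
  related to the top of $T\den\tau$. So $V$ is related to the top of
  $\den{\sigma\to\tau}$. Meets are pointwise, so it remains to show that
  $M\lhd_\gamma t_i$ for all $i$ implies $M\lhd_\gamma\bigwedge_it_i$. For (A1) and
  (A2), take the meet of the witnesses for the $t_i$. It is related by the
  induction hypothesis, and it belongs to each of the result sets because they are
  lower sets. Condition (A3) is clear.

  For item 4, let $V\lhd h$ and put
  \[
    G(p)=\{q\mid\cl q\in\res(h\,\cl p)\},\qquad
    g(p)=\bigl(\res(h\,p)\cap G(p),\ G(p),\ \dv(h\,p)\bigr).
  \]
  The set $G(p)=G(\cl p)$ is a lower set closed under closure, and
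  $G(p)\subseteq\res(h\,\cl p)\subseteq\res\cl{h\,p}$. So $g$ is a morphism, and
  $(g,g)$ is a settled element below $h$. Given $W\lhd_\gamma p$, we show
  $V\,W\lhd_\gamma g(p)$. Condition (A3) is inherited from $h\,p$.

  Suppose $V\,W\Downarrow_kV'$. By item 2 we have $W\lhd\cl p$, so
  $V\,W\lhd h\,\cl p$. Thus for every $\gamma'<\kappa$ some $q\in\res(h\,\cl p)$
  satisfies $V'\lhd_{\gamma'}q$. By the choice of $\kappa$, a single $q$ serves for
  unboundedly many $\gamma'$, and so for all. The induction hypothesis gives a
  settled $q'\le q$ with $V'\lhd q'$. Then $q'\in G(p)$, which proves (A2). If
  $\gamma'+k\le\gamma$, there is $d\in\res(h\,p)$ with $V'\lhd_{\gamma'}d$, and
  $d\wedge q'$ is a witness for (A1). \qed
\end{proof}

\begin{proposition}[Fundamental property of $\lhd$]\label{prop:A}
  If $\theta\lhd_\beta\rho$, then $V\theta\lhd_\beta\den V\rho$ and
  $M\theta\lhd_\beta\den M\rho$.
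\end{proposition}
\begin{proof}
  We use induction on $V$ and $M$, for all $\beta$ at once. By Lemma~\ref{lem:A}
  we have $\theta\lhd\cl\rho$. A head reduction preserves results and divergence
  and does not increase the number of unfoldings. So $M\mapsto M'$ and
  $M'\lhd_\gamma t$ imply $M\lhd_\gamma t$. This settles $\lambda$-abstraction,
  using the induction hypothesis at $\rho$ and at $\cl\rho$, as well as the
  arithmetic constructs. Variables, numerals, application and $\syn{ret}$ are
  immediate from the definitions and Lemma~\ref{lem:A}. So is amb, because
  $(M\amb N)\dive$ implies both $M\dive$ and $N\dive$.

  \emph{The case $\LET xMN$.} Put $t=\den M\rho$ and $h=\den{\lambda x.N}\rho$, and
  write $N_V$ for $N\theta[V/x]$. For (A1), let $M\theta\Downarrow_kV$ and
  $N_V\Downarrow_lV'$ with $\gamma+k+l\le\beta$. There is $d\in\res t$ with
  $V\lhd_{\gamma+l}d$. Then $N_V\lhd_{\gamma+l}h\,d$, which gives a witness in
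  $\res(h\,d)$.

  For the other two conditions, whenever $M\theta\Downarrow V$ choose
  $d\in\res\cl t$ with $V\lhd d$. Then $N_V\lhd\cl h\,d$. Each result of $N_V$ thus
  has a witness in $\res(\cl h\,\cl d)$, and $\cl d\in\res\cl t$, so (A2) holds. If
  the whole term may diverge, then either $M\theta\dive$ and $\dv t=1$, or
  $N_V\dive$ for such a $V$ and $\dv(h\,d)=1$.

  \emph{The case $\REC f\lambda x.M$.} Let $R$ be this value closed by $\theta$,
  and let $F$ be the argument of $\fix$ in Fig.~\ref{fig:interpretation}. Call
  $(H,\gamma)$ \emph{admissible} if $H=\cl F$, or if $H=F$ and $\gamma\le\beta$.
  For admissible pairs the induction hypothesis says that
  \begin{equation}\label{eq:IHA}
    R\lhd_\gamma u\quad\text{implies}\quad R^\circ\lhd_\gamma H\,u .
  \end{equation}
  We claim that, for admissible $(H,\gamma)$,
  \begin{equation}\label{eq:loeb}
    H\,u\le u\ \text{ and }\ R\lhd\cl u\quad\text{imply}\quad R\lhd_\gamma u.
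  \end{equation}
  The proof is by induction on $\gamma$. Let $W\lhd_{\gamma_1}p$. By assumption
  $R\,W\lhd_{\gamma_1}\cl u\,p$, which also gives (A2) and (A3) for $u\,p$. It
  remains to check (A1) for $u\,p$ when $\gamma_1\le\gamma$. Any evaluation of
  $R\,W$ begins with an unfolding. So suppose $R^\circ\,W\Downarrow_kV$ and
  $\gamma_2+k+1\le\gamma_1$, and put $\gamma_3=\gamma_2+k<\gamma$. By induction
  $R\lhd_{\gamma_3}u$. By~\eqref{eq:IHA} and $H\,u\le u$ we get
  $R^\circ\lhd_{\gamma_3}u$, and so $R^\circ\,W\lhd_{\gamma_3}u\,p$. This yields
  $d\in\res(u\,p)$ with $V\lhd_{\gamma_2}d$, proving~\eqref{eq:loeb}.

  Now let $w$ be the least element with $R\lhd w$. We show that it is
  $F$-supported. It is settled by Lemma~\ref{lem:A}. By~\eqref{eq:IHA} we have
  $R^\circ\lhd\cl F\,w$, hence $R\lhd\cl F\,w$, hence $w\le\cl F\,w$. If
  $\cl F\,u\le u$ and $w\le\cl u$, then $R\lhd\cl u$. So $R\lhd u$
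  by~\eqref{eq:loeb}, and $w\le u$.

  It follows that $w\le w_F=\cl{\fix F}$, so $R\lhd\cl{\fix F}$.
  Applying~\eqref{eq:loeb} to $H=F$ and $u=\fix F$ gives $R\lhd_\beta\fix F$. \qed
\end{proof}

\subsubsection{From denotations to programs}
The second relation says that every behaviour recorded in a denotation really
occurs. Its indices are countable ordinals. For values we define
\begin{itemize}
\item $m\rhd_\alpha\num n$ iff $m=n$;
\item $h\rhd_\alpha V$ iff, for all $\gamma\le\alpha$ and all $p\rhd_\gamma W$, we
  have $h\,p\rhd_\gamma V\,W$ and, if $\gamma<\alpha$, also
  $\cl h\,p\rhd_\gamma V\,W$.
\end{itemize}
For terms, $t\rhd_\alpha M$ means that
\begin{description}
\item[(B1)] if $d\in\res t$, then $M\Downarrow V$ and $d\rhd_\alpha V$ for some $V$;
\item[(B2)] if $d\in\res\cl t$ and $\gamma<\alpha$, then $M\Downarrow V$ and
  $d\rhd_\gamma V$ for some $V$;
\item[(B3)] if $\dv t=1$, then $\must_\gamma(M)$ holds for no $\gamma<\alpha$.
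\end{description}
This time it is the limit behaviour that is trusted only at smaller indices.

\begin{lemma}\label{lem:B}
  Let $d\rhd_\alpha V$. Then $d'\rhd_\gamma V$ for all $d'\le d$ and
  $\gamma\le\alpha$, and $\cl d\rhd_\gamma V$ for all $\gamma<\alpha$. At function
  types the set $\{h\mid h\rhd_\alpha V\}$ is closed under joins.
\end{lemma}
\begin{proof}
  Conditions (B1)--(B3) are preserved by decreasing $t$ and by joins in $t$. The
  claims now follow directly from the clause for functions. \qed
\end{proof}

\begin{proposition}[Fundamental property of $\rhd$]\label{prop:B}
  If $\rho\rhd_\alpha\theta$, then $\den V\rho\rhd_\alpha V\theta$ and
  $\den M\rho\rhd_\alpha M\theta$.
\end{proposition}
\begin{proof}
  We use induction on $V$ and $M$, for all $\alpha$ at once. By Lemma~\ref{lem:B}
  we have $\cl\rho\rhd_\gamma\theta$ for all $\gamma<\alpha$. If $M\mapsto M'$, the
  two terms have the same results, and $\must_\gamma(M)$ implies
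  $\must_{\gamma'}(M')$ for some $\gamma'<\gamma$. So $t\rhd_\alpha M'$ implies
  $t\rhd_\alpha M$. As before, this and Lemma~\ref{lem:B} settle all cases except
  amb, \syn{let} and \syn{rec}. For amb, (B1) and (B2) are clear. Condition (B3)
  holds because $\must_\gamma(M_1\amb M_2)$ requires $\must_{\gamma'}(M_i)$ for
  some $i$ and some $\gamma'<\gamma$.

  \emph{The case $\LET xMN$.} Let $t$, $h$ and $N_V$ be as in the previous proof.
  For (B1), let $d\in\res t$ and $d'\in\res(h\,d)$. Choose $V$ with
  $M\theta\Downarrow V$ and $d\rhd_\alpha V$. Then $h\,d\rhd_\alpha N_V$, which
  provides a result matching $d'$.

  Next let $\gamma<\alpha$ and $d\in\res\cl t$. By (B2) for $t$ and the induction
  hypothesis at $\cl\rho$, there is a $V$ with
  \begin{equation}\label{eq:letB}
    M\theta\Downarrow V\quad\text{and}\quad\cl h\,d\rhd_\gamma N_V .
  \end{equation}
  Condition (B1) for~\eqref{eq:letB} gives (B2) for $t\bind h$. For (B3), suppose
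  that the whole term satisfies $\must_\gamma$. Then $M\theta$ must converge at an
  ordinal below $\gamma$, so $\dv t=0$. For $d$ and $V$ as in~\eqref{eq:letB},
  $N_V$ also must converge at an ordinal below $\gamma$, so $\dv(h\,d)=0$. Hence
  $\dv(t\bind h)=0$.

  \emph{The case $\REC f\lambda x.M$.} Let $R$ and $F$ be as before, and put
  $L=\den{\sigma\to\tau}$ for the type of $R$ and $w=w_F$. Now call $(H,\gamma)$
  admissible if $H=\cl F$ and $\gamma<\alpha$, or if $H=F$ and $\gamma\le\alpha$.
  For admissible pairs the induction hypothesis says that
  \begin{equation}\label{eq:IHB}
    u\rhd_\gamma R\quad\text{implies}\quad H\,u\rhd_\gamma R^\circ,
    \text{ and hence }H\,u\rhd_\gamma R .
  \end{equation}
  Let $\gamma\le\alpha$, and assume that $w\rhd_{\gamma'}R$ for all
  $\gamma'<\gamma$. We claim that $w_\bot\rhd_\gamma R$. The requirement on
  $\cl{w_\bot}=w$ holds by assumption. So let $\gamma_1\le\gamma$ and
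  $p\rhd_{\gamma_1}W$; we check $w_\bot\,p\rhd_{\gamma_1}R\,W$. Condition (B1) is
  vacuous. Let $\gamma'<\gamma_1$. We have $\cl p\rhd_{\gamma'}W$, so
  $w\,\cl p\rhd_{\gamma'}R\,W$. Since $\cl{w_\bot\,p}=w\,\cl p$, this gives (B2).
  For (B3), suppose $\must_{\gamma'}(R\,W)$. Then $R^\circ\,W$ must converge at an
  ordinal below $\gamma'$. By~\eqref{eq:IHB} we have
  $w=\cl F\,w\rhd_{\gamma'}R^\circ$, so $w\,p\rhd_{\gamma'}R^\circ\,W$. Therefore
  $\dv(w_\bot\,p)=\dv(w\,p)=0$, and the claim is proved.

  Under the same assumption, let $(H,\gamma)$ be admissible. The set
  $\{u\in L_w\mid u\rhd_\gamma R\}$ contains $w_\bot$, is closed under $H$
  by~\eqref{eq:IHB}, and is closed under non-empty joins by Lemma~\ref{lem:B}. So
  it contains $\fix H$, the least fixed point of $H$ on $L_w$. Since
  $\fix\cl F=w$, induction on $\gamma$ with $H=\cl F$ shows that $w\rhd_\gamma R$
  for all $\gamma<\alpha$. Taking $H=F$ and $\gamma=\alpha$ then gives
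  $\fix F\rhd_\alpha R$. \qed
\end{proof}

The two fundamental properties together give our main result.

\begin{theorem}[Adequacy]\label{thm:adequacy}
  Let $M$ be a closed term of any type.
  \begin{enumerate}
  \item $M$ may diverge iff $\dv\den M=1$.
  \item $M$ may converge iff $\res\den M\neq\emptyset$. If $M$ has type $\NAT$,
    then $\res\den M=\{n\mid M\Downarrow\num n\}$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By Propositions~\ref{prop:A} and~\ref{prop:B} we have $M\lhd\den M$ and
  $\den M\rhd_\alpha M$ for all $\alpha<\omega_1$. Item 1 follows from (A3), (B3)
  and Lemma~\ref{lem:strata}. Item 2 follows from (A1), (B1) and the same lemma.
  \qed
\end{proof}

\begin{corollary}\label{cor:sound}
  If $\den M\rho\le\den N\rho$ for all $\rho$, then $M$ contextually refines $N$.
  In particular, terms with the same denotation are contextually equivalent.
\end{corollary}
\begin{proof}
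  Every clause of the interpretation is monotone in the denotations of the
  subterms, so $\den{C[M]}\le\den{C[N]}$. Now apply Theorem~\ref{thm:adequacy}.
  \qed
\end{proof}

\section{Examples}
\label{sec:examples}

We first look at the obstruction that any model has to overcome, and then prove
some equivalences.

\subsubsection{The failure of the context lemma}
The following terms show, in our language, the phenomenon discovered by
Levy~\cite{Levy}. Let $g$ be a variable of type $\NAT\to(\NAT\to\NAT)$, and put
\begin{align*}
  \syn{get}&=g\,\num0\amb\RET(\lambda\_.\RET\num0)\\
  A&=\LET y{\syn{get}}{\RET\bigl(\lambda\_.\,\RET\num0\sqcup(y\,\num0;\RET\num0)\bigr)}\\
  B&=\RET\bigl(\lambda\_.\,\RET\num0\sqcup(\LET y{\syn{get}}{y\,\num0;\RET\num0})\bigr).
\end{align*}
Both return a thunk. The term $A$ calls $g$ before returning it, whereas $B$ calls
$g$ when the thunk is run.

For $\delta\in\{0,1\}$, let $c_\delta\in\den{\NAT\to\NAT}$ be the settled function
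with constant value $(\{0\},\{0\},\delta)$. Given a denotation $u$ for $g$, let
$i=1$ if some $y\in\res(u\,0)$ has $\dv(y\,0)=1$, and $i=0$ otherwise. Define $j$ in
the same way from $\res\cl{u\,0}$. Unfolding the definitions gives
\[
  \den A u=(\low c_i,\ \low c_j,\ 0),\qquad
  \den B u=(\low c_j,\ \low c_j,\ 0).
\]
If $u$ is settled then $i=j$. So $A[V/g]$ and $B[V/g]$ are contextually equivalent
for every closed value $V$, by Corollary~\ref{cor:sound}. However, the denotations
differ at the unsettled element $u^*$ given by
\[
  u^*\,n=(\low c_0,\ \low c_1,\ 0),\qquad \cl{u^*}\,n=\eta(c_1).
\]

Recursion detects this difference. Let $F_A$ and $F_B$ be the settled functionals
whose fixed points interpret $\REC g\lambda\_.A$ and $\REC g\lambda\_.B$. We have
$F_A\,u^*=u^*$, and $w_{F_A}=F_A\,w_{F_A}\le\cl{u^*}$. As $w_{F_A}$ is supported, it
is below $u^*$. It is also a settled fixed point, so it is constantly $\eta(c_0)$.
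On the other hand, $F_B\,u=\cl{u^*}$ whenever $\cl{u^*}\le\cl u$. So $\cl{u^*}$ is
$F_B$-supported, and $w_{F_B}$ is constantly $\eta(c_1)$. By adequacy, the program
\[
  \LET y{(\REC g\lambda\_.X)\,\num0}{y\,\num0}
\]
must converge for $X=A$ and may diverge for $X=B$.

\subsubsection{Retrying in parallel}
If $f$ is not free in $M$, then $\REC f\lambda x.(M\amb f\,x)$ and $\lambda x.M$
have the same denotation, at every function type.

To see this, put $m=\den{\lambda x.M}\rho$. The functional is $F\,u=m\amb u$, with
amb applied pointwise. The element $\cl m$ is a fixed point of $\cl F$, and it is
supported by~\eqref{eq:order}. Conversely, let $w$ be supported. Define $u$ by
$\cl u=\cl F\,w$ and $\res(u\,p)=\res(\cl m\,p)$. Then $\cl F\,u=u$ and $w\le\cl u$,
so $\res(w\,p)\subseteq\res(\cl m\,p)$ for all $p$. From $w\le\cl F\,w$ we also get
$\dv(w\,p)\le\dv(\cl m\,p)$. Hence $w\le\cl m$, and $w_F=\cl m$. The least fixed
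point of $F$ on the fibre over $\cl m$ is $m$, again by~\eqref{eq:order}.

\subsubsection{Laws of recursion}
Although $\fix$ is not a least fixed point operator, it satisfies the Conway
identities~\cite{SimpsonPlotkin}. Naturality in parameters holds because $\fix$ is
a morphism. The other two identities are as follows, with composition and
abstraction taken in the internal language of $\Cc$.

\begin{proposition}
  Let $K$ and $L$ be lattice objects, $F\in K\Rightarrow L$, $G\in L\Rightarrow K$
  and $D\in(L\times L)\Rightarrow L$. Then
  \[
    \fix(F\circ G)=F(\fix(G\circ F)),\qquad
    \fix(\lambda x.\fix(\lambda y.D(x,y)))=\fix(\lambda x.D(x,x)).
  \]
\end{proposition}
\begin{proof}
  Both identities hold for least fixed points on complete lattices. So in each
  case it suffices to show that the relevant fibres match.

  Put $v=w_{G\circ F}$ and $w=w_{F\circ G}$. The element $\cl F\,v$ is a settled
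  fixed point of $\cl F\circ\cl G$, and we check that it is supported. Suppose
  $\cl F(\cl G\,u)\le u$ and $\cl F\,v\le\cl u$. Then $\cl G\,u$ is a prefixed point
  of $\cl G\circ\cl F$ whose closure is above $v$. So $v\le\cl G\,u$, and
  $\cl F\,v\le u$. Thus $\cl F\,v\le w$, and symmetrically $\cl G\,w\le v$. It
  follows that $\cl F\,v=w$ and $\cl G\,w=v$. So $F$ and $G$ restrict to maps
  between $K_v$ and $L_w$, as required.

  For the second identity put $H=\lambda x.\fix(\lambda y.D(x,y))$ and
  $E=\lambda x.D(x,x)$. For $x$ in the fibre over $w_H$, the element $H\,x$ is the
  least fixed point of $D(x,-)$ on that fibre, and likewise for $\cl H$ and
  $\cl D$. It therefore suffices to show $w_H=w_E$.

  Let $w=w_H$, so that $\cl D(w,w)=w$. Suppose $\cl D(u,u)\le u$ and $w\le\cl u$.
  Then $u'=u\wedge w$ lies in $L_w$ and $\cl D(u',u')\le u'$. Hence
  $\cl H\,u'\le u'$, and $w\le u'\le u$. So $w_H$ is $E$-supported.

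  Now let $w=w_E$. If $\cl D(w,u)\le u$ and $w\le\cl u$, then $u'=u\wedge w$ again
  satisfies $\cl D(u',u')\le u'$, so $w\le u$. Thus $w$ is supported for
  $\cl D(w,-)$, which gives $w\le\cl H\,w$. Finally, suppose $\cl H\,u\le u$ and
  $w\le\cl u$, and put $y=\cl H\,u$. Then $\cl D(y,y)\le\cl D(u,y)=y$ and
  $w\le\cl H\,w\le\cl y$, so $w\le y\le u$. So $w_E$ is $H$-supported. \qed
\end{proof}

For instance, $\REC f\lambda x.(\REC g\lambda x.M)\,x$ is contextually equivalent
to $\REC f\lambda x.M[f/g]$ for every $M$.

\section{Extension to products and sums}
\label{sec:extension}

We now add the types $\mathbf 1$, $\sigma\times\tau$ and $\sigma+\tau$, with their
usual values, eliminators and head reductions. The category $\Cc$ has coproducts,
given by disjoint union, and we interpret the new types by the terminal object,
products and coproducts. Recursion still takes place at function types, which
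denote lattice objects.

Both logical relations extend in the usual way. Pairs are related componentwise,
and elements of a sum are related if they have the same tag and related contents.
Lemmas~\ref{lem:A} and~\ref{lem:B} then hold componentwise. In particular the meets
in Lemma~\ref{lem:A} exist, because all elements related to a given injection have
the same tag. The new eliminators act by head reductions, so they are handled in
Propositions~\ref{prop:A} and~\ref{prop:B} like the conditional. Thus
Theorem~\ref{thm:adequacy} and Corollary~\ref{cor:sound} hold for the extended
language.

\begin{corollary}
  May-convergence and must-convergence are decidable for closed terms whose types
  are built from $\mathbf 1$, $\times$, $+$ and $\to$, with recursion and amb
  allowed throughout.
\end{corollary}
\begin{proof}
  All the objects involved are finite and can be computed, so $\den M$ can be
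  computed by finite search. Apply Theorem~\ref{thm:adequacy}. \qed
\end{proof}

\section{Conclusion}

We have given a denotational semantics to a higher-order language with recursion
and McCarthy's amb at all types, and proved it adequate for convergence and
divergence. The model pairs the results found so far with the results available in
the limit, and interprets recursion through the greatest limit that can be
regenerated inductively.

Two questions remain. The first is full abstraction: the model contains elements
such as $(\emptyset,\emptyset,0)$, with neither results nor divergence, which no
closed term denotes. The second is recursive types. Our function spaces are too
large for recursive domain equations, and both logical relations are defined by
induction on types.

\appendix

\section{The monad laws}

We prove Lemma~\ref{lem:monad}. The set $\low\cl x$ is closed under closure, and
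$\eta(\cl x)=\cl{\eta(x)}$, so $\eta$ is a morphism. The case of $\amb$ is
immediate.

The three components of $t\bind h$ are monotone in $t$ and $h$, and the first is
contained in the second. To see that the second is closed under closure, let
$x\in\res\cl t$ and $y\in\res(\cl h\,x)$. Then
$\cl y\in\res\cl{\cl h\,x}=\res(\cl h\,\cl x)$, and $\cl x\in\res\cl t$. The second
and third components depend only on $\cl t$ and $\cl h$, and the second equals
$\res(\cl t\bind\cl h)$. Hence $\cl{t\bind h}=\cl t\bind\cl h$.

In a Cartesian closed category, a strong monad is given by morphisms $\eta$ and
$\bind$ that satisfy the following equations in the internal language:
\[
  \eta(x)\bind h=h\,x,\qquad t\bind\eta=t,\qquad
  (t\bind h)\bind k=t\bind(\lambda x.\,h\,x\bind k).
\]
Both sides of each equation are morphisms in their parameters, so their second
components are their first components at the closures of the parameters. It
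therefore suffices to compare $\res$ and $\dv$.

For the first equation, monotonicity gives
$\bigcup_{y\le x}\res(h\,y)=\res(h\,x)$ and
$\bigvee_{y\le\cl x}\dv(h\,y)=\dv(h\,\cl x)=\dv(h\,x)$. The second equation holds
because $\res t$ is a lower set and $\dv\eta(x)=0$.

In the third equation both sides have the results
$\bigcup_{x\in\res t}\bigcup_{y\in\res(h\,x)}\res(k\,y)$. The divergence flag of the
left-hand side is
\[
  \dv t\ \vee\bigvee_{x\in\res\cl t}\Bigl(\dv(h\,x)\ \vee
     \bigvee_{y\in\res(\cl h\,x)}\dv(k\,y)\Bigr).
\]
The flag of the right-hand side is the same expression with $\res(\cl h\,\cl x)$ in
place of $\res(\cl h\,x)$. The two agree, because
$\res(\cl h\,x)\subseteq\res(\cl h\,\cl x)$ and $\res\cl t$ is closed under
$x\mapsto\cl x$. \qed

\end{document}
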